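\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\A{{\mathcal A}}
\newcommand\M{{\mathcal M}}
\newcommand\dee{\partial}
\renewcommand\O{\Omega}
\newcommand\Obar{\overline{\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title[Ahlfors maps by counting dimensions]
{Ahlfors maps, the Carath\'eodory metric, and a dimension count in
multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell proved that, after a change of normalization, the family of Ahlfors
maps of a finitely connected plane domain is a rational combination of two
of its members, and he deduced a similar formula for the infinitesimal
Carath\'eodory metric. A short proof of this theorem is given. Apart from
the classical properties of the Szeg\H o and Garabedian kernels, it needs
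only elementary function theory and finite dimensional linear algebra. The
double of the domain is not used.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

On a simply connected domain $\O\ne\C$, one Riemann map determines all the
others. If $f_w$ is the Riemann map with $f_w(w)=0$ and $f_w'(w)>0$, then
$f_w(z)$ differs from
\begin{equation}
\frac{f_a(z)-f_a(w)}{1-f_a(z)\overline{f_a(w)}}
\label{mobius}
\end{equation}
by a unimodular factor that does not depend on $z$. On an $n$-connected
domain, the part of the Riemann map is played by the Ahlfors map $f_w$, the
holomorphic map into the unit disc with the largest positive derivative
at~$w$. The infinitesimal Carath\'eodory metric is $\rho(z)|dz|$, where
$\rho(z)=f_z'(z)$. Given a base point $a$, use the Szeg\H o kernel $S$ to
define
$$\lambda(w)=\overline{S(w,a)}/S(w,a)
\qquad\text{and}\qquad F(z,w)=f_w(z)/\lambda(w).$$
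Bell calls $F$ the {\it alternatively normalized Ahlfors map}. He proved in
\cite[Theorem~3.1]{B6} that, for suitable points $a$ and $b$, it is a
rational combination of $f_a(z)$, $f_b(z)$, $f_a(w)$, $f_b(w)$,
$\overline{f_a(w)}$, and $\overline{f_b(w)}$, and that $\rho/|f_a'|$ is the
modulus of a rational combination of $f_a$, $f_b$, and their conjugates.

Bell's proof draws on several of his earlier papers. It uses the generic
simplicity of the zeroes of the Szeg\H o kernel, a formula for that kernel
obtained from a special basis of the Hardy space \cite{B2}, a companion
formula for the Garabedian kernel \cite{B3}, meromorphic continuation to the
double of $\O$, and the theorem that two Ahlfors maps generate the function
field of the double \cite{B4}. The general framework of \cite{B5} allows
multiple zeroes, but it still obtains rationality from the function field of
the double.

I shall prove the theorem here without any of these results. They are
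replaced by one remark: a function that is orthogonal to all the multiples
of $\varphi$, and is itself such a multiple, must be zero. The remark bounds
the dimension of a space of functions. Used once, the bound separates the
variables in both kernels. Used a second time, it produces the rational
functions. The proof occupies \S\S\ref{smooth}--\ref{nonsmooth}. In
\S\ref{bergman}, I show that Bell's formula for the Bergman kernel follows
with little further work.

A {\it rational combination\/} of some functions will always mean a quotient
of two polynomials in them whose denominator does not vanish identically.
Identities involving such quotients, or involving $\lambda$, are asserted on
the dense open set where the denominators are not zero.

\section{Domains with smooth boundary}
\label{smooth}

In this section, $\O$ is a bounded domain whose boundary $b\O$ consists of
$n$ disjoint $C^\infty$ simple closed curves. Let $\A$ be the space of
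functions that are holomorphic on $\O$ and continuous on $\Obar$, with the
inner product $\langle u,v\rangle=\int_{b\O}u\,\bar v\,|dz|$. We take for
granted only the following classical facts about the Szeg\H o kernel $S$ and
the Garabedian kernel $L$ (see \cite{G} and \cite{B1}; they are collected in
\cite[\S3]{B5}). Here $w$ is any point of $\O$.

\begin{enumerate}
\item[(i)] The function $S(\cdot,w)$ is in $\A$, and
$\langle h,S(\cdot,w)\rangle=h(w)$ for $h\in\A$. Also,
$S(z,w)=\overline{S(w,z)}$ and $S(w,w)>0$.
\item[(ii)] The function $L(\cdot,w)$ is holomorphic on $\O$ except for a
simple pole at $w$ with residue $1/(2\pi)$. It is continuous up to $b\O$ and
has no zeroes in $\Obar$. Also, $L(z,w)=-L(w,z)$, and
\begin{equation}
\overline{L(z,w)}\,|dz|=-i\,S(z,w)\,dz\qquad\text{along $b\O$.}
\label{bdry}
\end{equation}
\item[(iii)] The Ahlfors map is $f_w=S(\cdot,w)/L(\cdot,w)$. It has modulus
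one on $b\O$, and it takes each value in the unit disc $n$ times, counting
multiplicities.
\end{enumerate}

Call a function $\varphi\in\A$ {\it inner\/} if $|\varphi|=1$ on $b\O$, and
for such a function let
$$V(\varphi)=\{u\in\A:\langle\varphi h,u\rangle=0
\text{ for all }h\in\A\}.$$
(In the disc, these are the finite dimensional model spaces; see \cite{GR}.)
If $u\in V(\varphi)$ vanishes at the zeroes of $\varphi$ to at least the
same orders, then $u=\varphi h$ with $h\in\A$, and so
$\langle u,u\rangle=0$. Therefore
\begin{equation}
\dim V(\varphi)\le
\text{the number of zeroes of $\varphi$, counting multiplicities.}
\label{dim}
\end{equation}
If $\psi$ and $\chi$ are also inner, then
$\langle\varphi\psi\chi h,\psi u\rangle=\langle\varphi\chi h,u\rangle$, and
so
\begin{equation}
\psi\,V(\varphi)\subset V(\varphi\psi\chi).
\label{incl}
\end{equation}

Now let $a$ be any point of $\O$, and write $f=f_a$ and $s=S(\cdot,a)$. Pick
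a point $t$ in the unit disc that is not a critical value of $f$, and let
$p_1,\dots,p_n$ be the $n$ distinct points where $f=t$. The theorem will
follow from three claims.

The first claim is that {\it for each $w\in\O$, the functions of $z$ given
by
$$A(z,w)=\bigl(1-f(z)\overline{f(w)}\,\bigr)S(z,w),\qquad
B(z,w)=\bigl(f(z)-f(w)\bigr)L(z,w)$$
belong to $V(f)$.} Both are in $\A$, because the pole of $L$ is cancelled,
leaving the value $B(w,w)=f'(w)/(2\pi)$. Let $h\in\A$. Since $f\bar f=1$ on
$b\O$, the reproducing property gives
$$\langle fh,A(\cdot,w)\rangle
=\langle(f-f(w))h,S(\cdot,w)\rangle=0,$$
while (\ref{bdry}) and Cauchy's theorem give
$$\langle fh,B(\cdot,w)\rangle
=-i\int_{b\O}h(z)\bigl(1-f(z)\overline{f(w)}\,\bigr)S(z,w)\,dz=0.$$
This proves the claim. In particular, $s=A(\cdot,a)$ is in $V(f)$.

The functions $e_j=2\pi B(\cdot,p_j)/f'(p_j)$ lie in $V(f)$ and satisfy
$e_j(p_k)=\delta_{jk}$. Since $\dim V(f)\le n$, they form a basis, and
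$u=\sum_j u(p_j)e_j$ for every $u\in V(f)$. Apply this to $A(\cdot,w)$ and
$B(\cdot,w)$. Because $A$ is hermitian and $B$ is symmetric, the result is
\begin{equation}
A(z,w)=\sum_{j=1}^n e_j(z)\,\overline{A(w,p_j)},\qquad
B(z,w)=\sum_{j=1}^n e_j(z)\,B(w,p_j).
\label{expand}
\end{equation}
These identities are versions of Bell's kernel formulas in \cite{B2} and
\cite{B3}.

The second claim is that {\it for all $b$ in a dense open subset of $\O$,
the numbers $f_b(p_1),\dots,f_b(p_n)$ are distinct.} It is enough to show
that, for $p\ne q$ in $\O$, the set of $b$ with $f_b(p)=f_b(q)$ is closed
and contains no disc. It is closed because $f_b(p)=S(p,b)/L(p,b)$ is
continuous in $b$, and likewise for $q$. If it contained a disc, then on a
smaller disc avoiding $p$, $q$, and the isolated zeroes of $S(q,\cdot)$, we
would have
$$\frac{L(p,b)}{L(q,b)}=\frac{S(p,b)}{S(q,b)}.$$
The left side is holomorphic in $b$ and the right side is antiholomorphic,
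so both are constant. By the identity theorem, $L(p,\cdot)$ would then be a
constant multiple of $L(q,\cdot)$ on $\O$. This is impossible, since the
first function has a pole at $p$ and the second does not.

Fix such a point $b$, write $g=f_b$, and let $\M$ be the field of rational
combinations of $f$ and $g$. (Choosing a second function to separate a fiber
of the first is the classical way to make a primitive pair, see \cite{FK}.
The idea of using an Ahlfors map for this purpose is Bell's \cite{B4}.)

The third claim is that {\it $u/s\in\M$ for every $u\in V(f)$.} Let $N=n^2$.
By (\ref{incl}), the $N(n+1)$ functions
$$f^ju\quad\text{and}\quad f^jg^ks,\qquad 0\le j<N,\quad 0\le k<n,$$
all belong to $V(f^Ng^{n-1})$. By (\ref{dim}), the dimension of this space
is at most $nN+n(n-1)$, which is less than $N(n+1)$. Hence there are
polynomials $P,P_0,\dots,P_{n-1}$ of one variable, not all zero, such that
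\begin{equation}
P(f)\,u=s\sum_{k=0}^{n-1}P_k(f)\,g^k.
\label{relation}
\end{equation}
We need only check that $P\ne0$. If $P=0$, then $\sum_k P_k(f)g^k\equiv0$.
After cancelling a power of $f-t$, we may assume that the numbers $P_k(t)$
are not all zero. Then $\sum_k P_k(t)y^k$ is a nonzero polynomial in $y$ of
degree less than $n$ with the $n$ distinct roots $g(p_1),\dots,g(p_n)$. This
contradiction proves the claim. (The count is modelled on the standard one
that bounds the degree of an algebraic function field \cite[\S1.4]{St}, with
the spaces $V(\varphi)$ in place of the spaces attached to divisors. For
related ways to obtain algebraic relations from Hilbert spaces, see
Vinnikov's account \cite{V} of the work of Liv\v sic.)

It remains to put the pieces together. By the third claim, the functions
$$E_j=e_j/s,\qquad \alpha_j=A(\cdot,p_j)/s,\qquad \beta_j=B(\cdot,p_j)/s$$
are in $\M$. By (iii), $f_w(z)$ is the M\"obius expression (\ref{mobius})
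times $A(z,w)/B(z,w)$. When we insert (\ref{expand}), the factor $s(z)$
cancels and the factor $\overline{s(w)}/s(w)=\lambda(w)$ comes out in front:
\begin{equation}
f_w(z)=\lambda(w)\,\frac{f(z)-f(w)}{1-f(z)\overline{f(w)}}\cdot
\frac{\sum_{j=1}^n E_j(z)\,\overline{\alpha_j(w)}}
{\sum_{j=1}^n E_j(z)\,\beta_j(w)}.
\label{main}
\end{equation}
Thus $F(z,w)$ is a rational combination of the six required functions. The
last denominator does not vanish identically, even on the diagonal, because
\begin{equation}
\sum_{j=1}^n E_j(z)\beta_j(z)=\frac{B(z,z)}{s(z)^2}
=\frac{f'(z)}{2\pi s(z)^2}.
\label{diag}
\end{equation}
We may therefore divide (\ref{main}) by $z-w$, let $z$ tend to $w$, and take
the modulus, which yields
\begin{equation}
\rho=\frac{|f'|}{1-|f|^2}
\left|\frac{\sum_{j=1}^n E_j\,\overline{\alpha_j}}
{\sum_{j=1}^n E_j\,\beta_j}\right|.
\label{metric}
\end{equation}
This is $|f'|$ times the modulus of a rational combination of $f$, $g$,
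$\bar f$, and $\bar g$, and the proof in the smooth case is complete.

\section{Domains with nonsmooth boundary}
\label{nonsmooth}

Now let $\O$ be any $n$-connected plane domain none of whose boundary
components is a point. Repeated use of the Riemann mapping theorem gives a
conformal map $\Phi$ of $\O$ onto a domain $\widetilde\O$ of the kind
treated in \S\ref{smooth}, and $\Phi'$ has a holomorphic square root
$\sigma$ (see \cite[Chapter~12]{B1}). Tildes will mark the objects belonging
to $\widetilde\O$, with $\Phi(a)$ as the base point. As in \cite{B6}, the
Szeg\H o kernel of $\O$ is defined by
$$S(z,w)=\sigma(z)\,\widetilde S(\Phi(z),\Phi(w))\,\overline{\sigma(w)}.$$
Let $\mu=\bar\sigma/\sigma=|\Phi'|/\Phi'$. The extremal property of the
Ahlfors map and the definition of $\lambda$ show that
$$f_w=\mu(w)\,\tilde f_{\Phi(w)}\circ\Phi
\qquad\text{and}\qquad
\lambda(w)=\frac{\mu(w)}{\mu(a)}\,\tilde\lambda(\Phi(w)).$$
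Consequently,
$$F(z,w)=\mu(a)\,\widetilde F(\Phi(z),\Phi(w))
\qquad\text{and}\qquad
\frac{\rho}{|f_a'|}=\frac{\tilde\rho}{|\tilde f_{\Phi(a)}'|}\circ\Phi.$$
Since $\tilde f_{\Phi(a)}\circ\Phi$ and $\tilde f_{\Phi(b)}\circ\Phi$ are
constant multiples of $f_a$ and $f_b$, the conclusions of \S\ref{smooth}
pass from $\widetilde\O$ to $\O$. We have proved Bell's theorem, in the
following form.

\begin{thm}
\label{thm1}
Let $\O$ be an $n$-connected plane domain none of whose boundary components
is a point, and let $a$ be any point of $\O$. For every $b$ in a dense open
subset of $\O$, there are rational functions $R$ on $\C^6$ and $Q$ on $\C^4$
with the following properties. The Ahlfors maps are given by
$f_w(z)=\lambda(w)F(z,w)$, where $\lambda(w)=\overline{S(w,a)}/S(w,a)$ and
$$F(z,w)=R\bigl(f_a(z),f_b(z),f_a(w),f_b(w),
\overline{f_a(w)},\overline{f_b(w)}\,\bigr),$$
and the density of the infinitesimal Carath\'eodory metric is
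$$\rho(z)=|f_a'(z)|\,
\bigl|Q\bigl(f_a(z),f_b(z),\overline{f_a(z)},\overline{f_b(z)}\,\bigr)\bigr|.$$
\end{thm}

The maps $f_a$ and $f_b$ extend meromorphically to the double by reflection.
Hence the extension of $F$ to the double in both variables, which is
described in \cite{B6}, can be read off from the theorem.

\section{What about the Bergman kernel?}
\label{bergman}

Bell also gives a formula for the Bergman kernel $K$ in
\cite[Theorem~6.2]{B6}, which he derives from the boundary behavior of the
Green's function. To recover it, we return to the setting of \S\ref{smooth}
and borrow one more classical identity (see \cite{B1}),
\begin{equation}
K(z,w)=4\pi S(z,w)^2+\sum_{j,k=1}^{n-1}d_{jk}\,\eta_j(z)\overline{\eta_k(w)}.
\label{KS}
\end{equation}
Here the $d_{jk}$ are constants and $\eta_j=2\,\dee\omega_j/\dee z\in\A$,
where $\omega_j$ is the harmonic measure of the $j$-th boundary curve.

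By (\ref{diag}), $s^2$ lies in $f'\M$. The third claim then shows that the
product of any two functions in $V(f)$ lies in $f'\M$. Next, consider the
function $u=\eta_j/L(\cdot,a)$ in $\A$. Since $\omega_j$ is locally constant
on $b\O$, the differential $\eta_j\,dz$ is purely imaginary there. Together
with (\ref{bdry}) and the identity $s=fL(\cdot,a)$, this gives
$f\bar u\,|dz|=-iu\,dz$ along $b\O$. Hence $u\in V(f)$ by Cauchy's theorem,
and so $\eta_j=us/f$ lies in $f'\M$ as well.

Now multiply (\ref{KS}) by $(1-f(z)\overline{f(w)}\,)^2$. The first term on
the right becomes $4\pi A(z,w)^2$, which we expand by (\ref{expand}). The
whole right side is then a finite sum of products $X(z)\overline{Y(w)}$ with
$X$ and $Y$ in $f'\M$. Finally, the quotient of $K(z,w)$ by
$f_a'(z)\overline{f_a'(w)}$ is conformally invariant, so the smoothness
assumption can be dropped as in \S\ref{nonsmooth}. This proves the following
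result.

\begin{thm}
With $\O$, $a$, and $b$ as in Theorem~\ref{thm1}, there are rational
combinations $H_1,\dots,H_m$ of $f_a$ and $f_b$, and constants $c_{jk}$,
such that
$$K(z,w)=\frac{f_a'(z)\overline{f_a'(w)}}
{(1-f_a(z)\overline{f_a(w)}\,)^2}
\sum_{j,k=1}^m c_{jk}\,H_j(z)\overline{H_k(w)}.$$
\end{thm}

The constants $c_{jk}$ are not displayed in \cite{B6}, but they must be
understood there. Without them the sum would factor, and the Bergman metric
would degenerate at the critical points of $f_a$ when $n>1$.

I close with a question. Relation (\ref{relation}) has degree less than
$n^2$ in $f_a$ and less than $n$ in $f_b$, so the degrees of $R$ and $Q$ can
be bounded in terms of $n$ alone. I have made no attempt to economize. How
small can these degrees be made by a good choice of $a$ and $b$?

\end{document}
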